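\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\renewcommand{\labelenumi}{{\rm (\arabic{enumi})}}

\title{Degenerate curves on a del Pezzo $3$-fold:\\
{\Large A short proof of Nasu's theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C$ be a smooth connected curve on a smooth hyperplane section $S$
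of a smooth del Pezzo $3$-fold $V$. Suppose that
$\chi(V,\cI_C(S))\ge 1$ and that the lines on $S$ missing $C$ have
trivial normal bundle in $V$. A theorem of Nasu says that all curves
near $C$ then lie on hyperplane sections, and that the Hilbert scheme
of $V$ is nonsingular at $[C]$ exactly when $H^1(V,\cI_C(S))=0$.
We give a short self-contained proof. The computation of obstruction
classes is replaced by a vector bundle of rank two on $V$ and a
division by a power of the deformation parameter.
\end{abstract}

\section{Introduction}\label{introduction}

This paper gives a new proof of the main theorem of Nasu \cite{Nasu-II}.
That theorem concerns the Hilbert scheme $\Hilb^{sc}V$ of smooth
connected curves on a $3$-fold $V$, near a curve $C$ lying on a smooth
surface $S\subset V$. The subject goes back to Mumford's non-reduced
component of $\Hilb^{sc}\mathbb P^3$ \cite{Mumford}, which Mukai and
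Nasu \cite{Mukai-Nasu} generalized to many uniruled $3$-folds.

In these examples some sections of $N_{S/V}|_C$ do not extend to $S$,
so that to first order $C$ can move in directions in which $S$ cannot
follow. Mukai asked whether $C$ can really escape
(cf.~\cite[Problem~1.1]{Nasu-II}). One calls $C$ {\em stably degenerate}
if it cannot, that is, if each curve in some neighborhood of
$[C]\in\Hilb^{sc}V$ lies on a divisor algebraically equivalent to $S$.
For cubic surfaces in $\mathbb P^3$ the question is the heart of a
conjecture of Kleppe \cite{Kleppe}, amended by Ellia \cite{Ellia}.
Nasu treated {\em del Pezzo $3$-folds}, the smooth projective $3$-folds
$V$ with $-K_V=2H$ for an ample divisor $H$. A {\em line} on $V$ is a
smooth rational curve $\ell$ with $H\cdot\ell=1$, and it is {\em good}
if $N_{\ell/V}\simeq\cO_{\mathbb P^1}^{\oplus2}$.

\begin{thm}[{\cite[Theorem~1.3]{Nasu-II}}]\label{thm:main}
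Let $(V,H)$ be a del Pezzo $3$-fold, $S\in|H|$ a smooth surface and
$C\subset S$ a smooth connected curve with $\chi(V,\cI_C(H))\ge1$.
Suppose that all lines on $S$ disjoint from $C$ are good. Then:
\begin{enumerate}
\item Each curve in some Zariski neighborhood of $[C]$ lies on a smooth
member of $|H|$. In particular, $C$ is stably degenerate.
\item The point $[C]$ of $\Hilb^{sc}V$ is nonsingular precisely when
$H^1(V,\cI_C(H))=0$.
\end{enumerate}
\end{thm}

The proof in \cite{Nasu-II} computes obstructions to second order
liftings. It uses the cup product formula for these obstructions, the
results of \cite{Mukai-Nasu} on their exterior components and polar
parts, a filtration on the cohomology of an open subset of $S$, and the
Hilbert-flag scheme. This method has since been extended to other
surfaces and ambient spaces \cite{Nasu-III,Nasu-cubic,Nasu-quadrics}.

Our proof needs none of these tools. Suppose that a deformation of $C$
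over $k[[t]]$ leaves the members of $|H|$ at order $t^r$. Its leading
term is a section of $\cO_C(H)$, and it extends to a rational section
$w$ on $S$ with a pole along some line $\ell$ disjoint from $C$
(\S\ref{preliminaries}). In \S\ref{with pole} we attach to $w$ a vector
bundle $\cF$ of rank two with a map $\cF\to\cO_V$. We show that a lift
of $w|_C$ to $\cF(H)|_C$ produces a nonzero section of
$N_{\ell/V}^\vee(-1)$, which a good line does not have. In
\S\ref{deformations} we obtain such a lift by dividing an explicit
section by $t^r$, and the theorem follows. In \S\ref{example} we recover
the non-reducedness of the Hilbert scheme.

Two ingredients come from the earlier work. The idea of extending
sections from $C$ with poles along lines is taken from
\cite{Mukai-Nasu,Nasu-II}. The vanishing in
Proposition~\ref{prop:vanishing} is also due to Nasu. He proved it by
analyzing base loci and blowing down lines
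\cite[\S2.1 and Lemma~4.10]{Nasu-II}, and later, for surfaces of degree
at least three, by using the Weyl group \cite[\S2.1]{Nasu-cubic}. We give
a direct argument valid in all degrees; it shares its Riemann--Roch
computation with the latter. The bundle $\cF$ is an elementary
transformation in the sense of Maruyama \cite{Maruyama}, and it is also
an instance of Serre's construction (cf.~\cite{Hartshorne78}).

\paragraph{Notation and Conventions}
The ground field $k$ is algebraically closed of characteristic $0$, and
$R:=k[[t]]$. We abbreviate $H^i(X,\cO_X(D))$ to $H^i(X,D)$ and keep the
letter $H$ for all pull-backs of $H$. Local $k$-algebras $A$ are
noetherian with residue field $k$, and $V_A:=V\times\Spec A$.
A {\em deformation} of $Y\subset V$ over $A$ is an $A$-flat closed
subscheme of $V_A$ with closed fiber $Y$. Statements in \cite{Nasu-II}
are numbered as in its arXiv version. They are quoted only for
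comparison.

\section{Preliminaries}\label{preliminaries}

We use the Kawamata--Viehweg theorem in the following form: if $L$ is a
nef and big divisor on a smooth projective variety $X$, then
$H^i(X,K_X+L)=0$ for $i>0$ \cite[Theorem~4.3.1]{Lazarsfeld}.

\subsection{Del Pezzo surfaces}\label{surface}

Let $S$ be a smooth projective surface on which $H:=-K_S$ is ample.
By adjunction a line on $S$ has self-intersection $-1$. Any other
irreducible curve has non-negative self-intersection and so is nef.

\begin{lem}\label{lem:line}
Let $D$ be a divisor on $S$ with $\chi(D)\ge0$ and $H^2(S,D)=0$.
If $H^1(S,D)\ne0$, then $|D|\neq\emptyset$ and $D\cdot\ell\le-2$ for some
line $\ell$.
\end{lem}

\begin{proof}
We have $h^0(D)=\chi(D)+h^1(D)>0$. Hence $D+H$ is big, and it is
positive on each irreducible curve that is not a line. It is not nef,
since $D=K_S+(D+H)$ and $H^1(S,D)\ne0$. So $(D+H)\cdot\ell<0$ for some
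line $\ell$.
\end{proof}

\begin{prop}\label{prop:vanishing}
Let $C\subset S$ be a smooth connected curve of genus $g$ with
$\chi(H-C)\ge0$. If $g\ge2$, let $E$ be the sum of the lines disjoint
from $C$; if $g\le1$, let $E=0$. Then the components of $E$ are pairwise
disjoint and
$$H^1(S,H+3E-C)=0.$$
\end{prop}

\begin{proof}
Adjunction gives $(H-C)\cdot C=2-2g$.

Let $g\le1$ and put $D:=H-C$. Since $H^1(C,H)=H^2(S,H)=0$, we have
$H^2(S,D)=0$. If $H^1(S,D)\ne0$, take $\ell$ as in Lemma~\ref{lem:line}.
Then $C\cdot\ell\ge3$, so $C+\ell$ is nef and positive on $\ell$.
A member of $|D|$ contains $\ell$, whence $D\cdot(C+\ell)>0$.
This contradicts $D\cdot C\le2$ and $D\cdot\ell\le-2$.

Let $g\ge2$. Then $C^2>0$, so the intersection form is negative definite
on $C^\perp$ by the Hodge index theorem. Two distinct lines $\ell,\ell'$
disjoint from $C$ therefore satisfy $(\ell+\ell')^2<0$, that is,
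$\ell\cap\ell'=\emptyset$. In particular their number $m$ is finite.
Put $D:=C-2H-3E$, the Serre dual of $H+3E-C$. By Riemann--Roch,
$$\chi(D)=\chi(H+3E-C)=\chi(H-C)+3m+\tfrac12(3m-9m)=\chi(H-C)\ge0.$$
Moreover $h^2(D)=h^0(H+3E-C)=0$, because $C$ is nef and
$(H+3E-C)\cdot C<0$. If $H^1(S,D)\ne0$, take $\ell$ as in
Lemma~\ref{lem:line}. Each component $\ell'$ of $E$ has $D\cdot\ell'=1$,
so $\ell\ne\ell'$. Nor can $\ell$ meet $\ell'$, for then $\ell+\ell'$
would be nef with $D\cdot(\ell+\ell')<0$. Thus $E\cdot\ell=0$ and
$C\cdot\ell=D\cdot\ell+2\le0$. So $\ell$ is disjoint from $C$ without
being a component of $E$, a contradiction.
\end{proof}

\begin{cor}\label{cor:restriction}
With $C$ and $E$ as above:
\begin{enumerate}
\item the restriction $H^1(S,H+3E)\to H^1(C,H)$ is injective;
\item the restriction $H^0(S,H+E)\to H^0(C,H)$ is surjective;
\item $H^1(S,H+E)=0$.
\end{enumerate}
\end{cor}

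\begin{proof}
(1) is immediate. On each component of $E$ the divisors $H+jE$ and
$H+jE-C$ have degree $1-j$. Taking $j=2,3$ we get injections
$$H^1(S,H+E-C)\hookrightarrow H^1(S,H+2E-C)\hookrightarrow
H^1(S,H+3E-C)=0,$$
which give (2). Taking $j=1$ we get (3) from
$H^1(S,H)=H^1(E,\cO_E)=0$.
\end{proof}

\subsection{Del Pezzo threefolds}\label{threefold}

From now on $C\subset S\subset V$ are as in Theorem~\ref{thm:main}, and
$s\in H^0(V,H)$ is an equation of $S$. We have $-K_S=H|_S$, and the higher
cohomology of $\cO_V$ and $\cO_V(H)$ vanishes. Hence
$H^0(V,H)\to H^0(S,H)$ is surjective, and $H^1(V,\cI_C(H))$ is the
cokernel of
\begin{equation}\label{map:restriction}
H^0(V,H)\longrightarrow H^0(C,H).
\end{equation}
The exact sequence
\begin{equation}\label{ses:ideal}
0\longrightarrow\cO_V\overset{s}\longrightarrow\cI_C(H)
\longrightarrow\cO_S(H-C)\longrightarrow0
\end{equation}
gives $\chi(S,H-C)=\chi(V,\cI_C(H))-1\ge0$. We fix the divisor $E$ of
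Proposition~\ref{prop:vanishing}. By hypothesis its components are good
lines.

\subsection{Lifting sections and curves}\label{lifting}

Let $A$ be a local $k$-algebra. Any lift $\tilde s\in H^0(V,H)\otimes A$
of $s$ defines a deformation $\tilde S$ of $S$, smooth over $A$.
We need two standard facts.

\begin{itemize}
\item[(A)] Let $\mathcal M$ be an $A$-flat coherent sheaf on $V_A$ with
$H^1(V,\mathcal M\otimes_Ak)=0$. Then each global section of
$\mathcal M\otimes_Ak$ lifts to $\mathcal M$
\cite[III, Theorem~12.11]{Hartshorne77}.
\item[(B)] Let $A$ be complete and let $Y\subset S$ be a smooth curve,
possibly disconnected. A deformation of $Y$ inside $\tilde S$ over a
quotient of $A$ extends to a deformation inside $\tilde S$ over $A$.
\end{itemize}

Fact (B) is the smoothness at $[Y]$ of the relative Hilbert scheme of
$\tilde S/A$. It follows from $H^1(Y,N_{Y/S})=0$
\cite[Theorem~6.2]{Hartshorne10}, which holds here because
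$N_{Y/S}\simeq\cO_Y(K_Y+H)$.

\section{Sections with a pole}\label{with pole}

Let $w\in H^0(S,H+E)$. We view $w$ as a rational section of $\cO_S(H)$
and denote its polar divisor by $P$, so that $0\le P\le E$. The line
bundle $\cO_S(H+P)$ is trivial on each component of $P$. Hence $w$, as a
section of this bundle, has no zero on $P$, and the map
$$\cO_V(H)\oplus\cO_V\longrightarrow\cO_S(H+P),\qquad
(a,b)\longmapsto a|_S-b|_S\,w$$
is surjective. Let $\cF$ be its kernel, and let $\beta:\cF\to\cO_V$ be
the projection $(a,b)\mapsto b$. The aim of this section is the
following criterion.

\begin{thm}\label{thm:no pole}
If $w|_C$ lies in the image of
$\beta:H^0(C,\cF(H)|_C)\to H^0(C,H)$, then $w$ has no pole.
\end{thm}

We first describe $\cF$ on the polar lines and on $S$.

\begin{lem}\label{lem:bundle}
The sheaf $\cF$ is a vector bundle of rank two, and
$\cF|_\ell\simeq N_{\ell/V}^\vee$ for each line $\ell\subset P$.
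There is an exact sequence
\begin{equation}\label{ses:bundle}
0\longrightarrow\cO_S(P)\longrightarrow\cF|_S
\overset{\beta}\longrightarrow\cO_S(-P)\longrightarrow0.
\end{equation}
\end{lem}

\begin{proof}
In suitable local bases the surjection defining $\cF$ is
$(x,y)\mapsto x|_S$. So $\cF$ is locally free of rank two, with
$\det\cF\simeq\cO_V(H-S)\simeq\cO_V$. A local function $b$ is in the
image of $\beta$ if and only if $b|_S\,w$ is regular. Thus $\beta$ maps
$\cF$ onto the ideal sheaf $\cI_P$ of $P$ in $V$. On $\ell$ this gives a
surjection $\cF|_\ell\to\cI_P\otimes\cO_\ell=N_{\ell/V}^\vee$ between
bundles of rank two, hence an isomorphism. On $S$ it gives a surjection
$\cF|_S\to\cO_S(-P)$, whose kernel is $\cO_S(P)$ because $\det\cF$ is
trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:no pole}]
Twisting \eqref{ses:bundle} by $H+3E-P$, we obtain
$$0\longrightarrow\cO_S(H+3E)\longrightarrow\cG
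\overset{\beta}\longrightarrow\cO_S(H+3E-2P)\longrightarrow0,$$
where $\cG|_C=\cF(H)|_C$. Since $3E-2P=P+3(E-P)$, we may regard $w$ as a
section of the quotient with no zero on $P$. By hypothesis its
coboundary in $H^1(S,H+3E)$ restricts to zero on $C$. The coboundary is
then zero by Corollary~\ref{cor:restriction}~(1), and $w$ lifts to a
global section of $\cG$. This section has no zero on $P$ either. But on a
line $\ell\subset P$ we would have $(H+3E-P)\cdot\ell=-1$, and so
$$\cG|_\ell\simeq N_{\ell/V}^\vee(-1)\simeq
\cO_{\mathbb P^1}(-1)^{\oplus2},$$
which has no nonzero section. Therefore $P=0$.
\end{proof}

\section{Deformations of degenerate curves}\label{deformations}

\subsection{Deformations over $k[[t]]$}\label{arcs}

Both parts of Theorem~\ref{thm:main} rest on the next proposition.

\begin{prop}\label{prop:core}
Let $\tilde C$ be a deformation of $C$ over $R$, and let
$\tilde s\in H^0(V,H)\otimes R$ be a lift of $s$. Suppose that
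$$\tilde s|_{\tilde C}=t^r\tilde v,\qquad r\ge1,\quad
\tilde v\in H^0(\tilde C,H).$$
Then $\tilde v|_C$ lies in the image of \eqref{map:restriction}.
\end{prop}

\begin{proof}
Let $\tilde S$ be defined by $\tilde s$, and let
$\tilde C_j\subset\tilde C$ be defined by $t^j$. The hypothesis says that
$\tilde C_r\subset\tilde S$.

We first extend $\tilde v$ from $\tilde C_r$ to $\tilde S$, allowing
poles. By (B), $E$ deforms to a Cartier divisor $\tilde E\subset\tilde S$.
It is disjoint from $\tilde C$, since both are proper over $R$ and
$E\cap C=\emptyset$. By (A) and Corollary~\ref{cor:restriction}~(2),~(3),
the restriction
$$H^0(\tilde S,H+\tilde E)\longrightarrow H^0(C,H)$$
is surjective. If a section in the source agrees with $\tilde v$ on
$\tilde C_j$ for some $j<r$, then the difference on $\tilde C_{j+1}$ is
$t^j$ times an element of $H^0(C,H)$. It can be removed by subtracting
$t^j$ times a preimage of that element. By induction there is
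$\tilde w\in H^0(\tilde S,H+\tilde E)$ with
\begin{equation}\label{eqn:agree}
\tilde w|_{\tilde C_r}=\tilde v|_{\tilde C_r}.
\end{equation}

Let $\cF$ be the bundle attached to $w:=\tilde w|_S$ in
\S\ref{with pole}. We repeat its definition over $R$. On the
neighborhood $U:=V_R\setminus\tilde E$ of $\tilde C$ put
$$\tilde\cF:=\bigl\{(a,b)\in\cO_U(H)\oplus\cO_U\bigm|
a=b\tilde w\text{ on }\tilde S\bigr\},\qquad\beta(a,b):=b.$$
This sheaf has two evident global sections,
$$\tau:=(\tilde s,0)\in H^0(U,\tilde\cF),\qquad
\sigma:=(0,\tilde s)\in H^0(U,\tilde\cF(H)).$$
Locally on $U$, trivialize $\cO_U(H)$ and extend $\tilde w$ to a function
$f$. Then $\tilde\cF$ is free with basis $\tau$ and $\rho:=(f,1)$, and
$\sigma=\tilde s\rho-f\tau$. Modulo $t$ this basis becomes a basis of
$\cF$. Hence $\tilde\cF$ restricts to $\cF$ on $V\setminus E$, compatibly
with $\beta$.

Now consider the global section $\sigma+\tilde v\tau$ of the bundle
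$\tilde\cF(H)|_{\tilde C}$. In the local basis it reads
$$\sigma+\tilde v\tau=t^r\tilde v\,\rho+(\tilde v-f)\,\tau,$$
and by \eqref{eqn:agree} both coefficients are divisible by $t^r$.
As $\tilde C$ is flat over $R$, it follows that
$\sigma+\tilde v\tau=t^r\tilde u$ for a unique global section $\tilde u$.
Applying $\beta$ gives
$t^r\beta(\tilde u)=\tilde s|_{\tilde C}=t^r\tilde v$, so
$\beta(\tilde u)=\tilde v$. Modulo $t$ we get
$$\beta(\tilde u|_C)=\tilde v|_C=w|_C.$$
By Theorem~\ref{thm:no pole}, $w$ belongs to $H^0(S,H)$, and so it
extends to $V$.
\end{proof}

\subsection{Stable degeneracy and nonsingularity}\label{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Let $\tilde C$ be a deformation of $C$ over $R$. Then
$s|_{\tilde C}$ is divisible by $t$. Proposition~\ref{prop:core} yields
successively $h_1,h_2,\ldots\in H^0(V,H)$ such that
$s-th_1-\dots-t^rh_r$ is divisible by $t^{r+1}$ on $\tilde C$. The
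restriction of
$$\tilde s:=s-\sum_{r\ge1}t^rh_r\in H^0(V,H)\otimes R$$
to $\tilde C$ is then divisible by every power of $t$ in the finite
$R$-module $H^0(\tilde C,H)$, and so it is zero. Thus the generic fiber
of $\tilde C$ lies on a smooth member of $|H|$.

The curves lying on a smooth member of $|H|$ form a constructible subset
$Z$ of $\Hilb^{sc}V$. If $Z$ were not a neighborhood of $[C]$, some
irreducible curve in $\Hilb^{sc}V$ through $[C]$ would have its generic
point outside $Z$. Normalizing this curve and completing at a point over
$[C]$, we would get a deformation over $R$ contradicting the last
paragraph.

(2) Suppose that $\Hilb^{sc}V$ is nonsingular at $[C]$, and let
$v\in H^0(C,H)$. Since $H^1(C,N_{C/S})=0$, the map
\begin{equation}\label{map:projection}
H^0(C,N_{C/V})=\Hom(\cI_C,\cO_C)\longrightarrow H^0(C,H),\qquad
\alpha\longmapsto\alpha(s),
\end{equation}
induced by $N_{C/V}\to N_{S/V}|_C$, is surjective. Choose $\alpha$ with
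$\alpha(s)=v$. By nonsingularity $\alpha$ is the tangent vector of a
deformation $\tilde C$ over $R$, and then
$s|_{\tilde C}\equiv tv\pmod{t^2}$. By Proposition~\ref{prop:core}, $v$
extends to $V$. So \eqref{map:restriction} is surjective, that is,
$H^1(V,\cI_C(H))=0$.

Conversely, suppose that $H^1(V,\cI_C(H))=0$. Let $A'\to A$ be a
surjection of artinian local $k$-algebras, and let $\tilde C$ be a
deformation of $C$ over $A$. By (A) applied to $\cI_{\tilde C}(H)$, some
lift of $s$ to $H^0(V,H)\otimes A$ vanishes on $\tilde C$. Lift it
further to $H^0(V,H)\otimes A'$. By (B), $\tilde C$ extends over $A'$
inside the resulting deformation of $S$. Hence $\Hilb^{sc}V$ is
nonsingular at $[C]$ by the infinitesimal lifting criterion.
\end{proof}

\begin{rmk}
Away from $P$, the bundle $\cF$ is an extension of $\cO_V$ by $\cO_V$
whose class is the coboundary of $w$ under
$0\to\cO_V\to\cO_V(H)\to\cO_S(H)\to0$. So the failure of $w|_C$ to lift
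is measured, up to sign, by the cup product studied in
\cite[Proposition~4.12]{Nasu-II}. That proposition corresponds to the
case $r=1$ of Proposition~\ref{prop:core}. We allow every $r$ in order
to exclude families that leave $Z$ tangentially, as the branch $y=x^2$
of $y(y-x^2)=0$ leaves the branch $y=0$.
\end{rmk}

\section{Non-reducedness and an example}\label{example}

The singular points in Theorem~\ref{thm:main} are non-reduced points
(cf.~\cite[Theorem~4.15]{Nasu-II}). This follows from a version of
part~(1) for families.

\begin{cor}\label{cor:non-reduced}
Let $A$ be the local ring of $\Hilb^{sc}V$ at $[C]$. The universal curve
over $A_{\red}$ lies in a deformation of $S$. If $H^1(V,\cI_C(H))\ne0$,
then $A$ is not reduced.
\end{cor}

\begin{proof}
If $H^1(V,\cI_C(H))=0$, apply (A). Otherwise $g\ge2$, by
\eqref{ses:ideal} and Proposition~\ref{prop:vanishing}. Then $C$ is nef
and $(H-C)\cdot C<0$, so $h^0(\cI_C(H))=1$. By
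Theorem~\ref{thm:main}~(1) and semicontinuity, $h^0(\cI_{C'}(H))=1$ for
all $[C']$ near $[C]$. Over a reduced base, constancy of $h^0$ implies
that sections on a fiber extend locally \cite[\S5, Corollary~2]{MumfordAV}.
This proves the first assertion. If $A$ were reduced, each first order
deformation $\alpha$ of $C$ would lie in a deformation of $S$, and
$\alpha(s)$ would extend to $V$. Since \eqref{map:projection} is
surjective, \eqref{map:restriction} would be surjective too, a
contradiction.
\end{proof}

\begin{ex}
The following curves are those of \cite[\S5.2]{Nasu-II}, where they are
attributed to Mukai. Let $\ell$ be a line on $S$ and let $C$ be a smooth
connected member of $|2H+2\ell|$. Every other line meets $C$. The Serre
dual of $H-C$ is $2\ell$, and $h^0(2\ell)=h^1(2\ell)=1$,
$h^2(2\ell)=0$. Hence $\chi(\cI_C(H))=h^1(\cI_C(H))=1$. If $\ell$ is good,
then $C$ is stably degenerate and $\Hilb^{sc}V$ is non-reduced at $[C]$.

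If instead
$N_{\ell/V}\simeq\cO_{\mathbb P^1}(1)\oplus\cO_{\mathbb P^1}(-1)$, our
argument fails at a single point: the bundle
$\cG|_\ell\simeq\cO_{\mathbb P^1}\oplus\cO_{\mathbb P^1}(-2)$ in
\S\ref{with pole} has a nonzero section. The conclusion can fail as well,
as \cite[Proposition~5.4]{Nasu-II} shows on the blow-up of $\mathbb P^3$
at a point.
\end{ex}

\end{document}
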